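\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The range of the modulational dichotomy, and stable periodic patterns in strain-gradient viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pogan, Scheel and Zumbrun proved that periodic waves of viscoelasticity with strain-gradient effects are modulationally unstable when the strain is scalar, and gave a conditional result for systems. They asked whether a stable branch can bifurcate from the scalar waves, and whether stable multiply periodic patterns exist. We answer both questions affirmatively, so that universal instability holds exactly for one-dimensional deformations. For planar waves we give a necessary and sufficient stability condition and a stable branch with an explicit threshold. In every dimension $n\ge2$ we construct a frame-indifferent material with an explicit $n$-periodic equilibrium that is stable at all Bloch frequencies, and an isotropic material with a stable $(n-1)$-periodic equilibrium. For $n\ge 3$ these patterns are nonlinearly asymptotically stable on $\R^n$, with physical viscosity.
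\end{abstract}
\maketitle

\section{Introduction}

In this paper we study spatially periodic equilibria of the equations of viscoelasticity with strain-gradient effects,
\begin{equation}\label{eq}
y_{tt}=\dv\big(DW(\nabla y)+\mathbb B(\nabla y)\nabla y_t-\dv D\Psi(\nabla^2y)\big),
\qquad x\in\R^n,\quad y\in\R^d .
\end{equation}
The full equations have $n=d$. The planar equations have $n=1$, and in the variables $\tau=y_x$, $u=y_t$ they read
\begin{equation}\label{planar}
\tau_t=u_x,\qquad u_t=\big(DW(\tau)+b(\tau)u_x-D\Psi(\tau_x)_x\big)_x .
\end{equation}
We have two aims: (i) to find the exact range of the ``modulational dichotomy'', according to which no periodic wave is both co-periodically and sideband stable, and (ii) to construct stable patterns outside that range, for materials obeying the invariances of continuum mechanics.

The dichotomy was found by Oh--Zumbrun \cite{OZ1} for a scalar model, and by Howard \cite{Ho} for the Cahn--Hilliard equation. Pogan--Scheel--Zumbrun \cite[Theorem 5.1]{PSZ} derived it variationally for \eqref{planar} with $d=1$. For $d\ge2$ they showed that a wave $\tau^*$ is unstable unless
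\begin{equation}\label{A}
A=-\partial_x\big(D^2\Psi(\tau^*_x)\partial_x\,\cdot\big)+D^2W(\tau^*)
\end{equation}
is nonnegative on periodic functions. They also proved instability along transverse branches continued from \emph{decoupled} waves, in which only one component varies. In \cite[Sections 1.1, 5.1.1]{PSZ} they asked whether a bifurcation from such a branch can lead to stability, and whether the full equations have stable multiply periodic solutions. Yao \cite{Y1,Y2} constructed planar waves and showed that, under nondegeneracy conditions, spectral stability would imply nonlinear stability. To our knowledge, no stable periodic solution of \eqref{eq} has been exhibited.

Here we show that \emph{universal instability holds if and only if $d=1$}, for the planar and for the full equations. A planar wave is stable exactly when $A\ge0$ on $L^2(\R)$. If $\tau^*_x$ vanishes somewhere, as it must for $d=1$, the wave is unstable at every nonzero Floquet exponent (Theorem \ref{t:dich}). No nondegeneracy assumption is needed. For every $d\ge2$, on the other hand, there is a quartic $W$ with a branch that bifurcates from a decoupled wave and becomes stable at an explicit threshold (Theorem \ref{t:branch}).

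Our main results concern the full equations. For every $n\ge2$ we give a frame-indifferent $W$ with an explicit stable equilibrium that is periodic in $n$ independent directions (Theorem \ref{t:full}). If $W$ must also be isotropic, we obtain $n-1$ directions (Theorem \ref{t:iso} and Remark \ref{r:2d}). The patterns of these two theorems persist under perturbation of $W$. For $n\ge3$, small localized disturbances of them decay like $t^{-n/4}$ under the nonlinear flow (Theorem \ref{t:nl}). In particular, \emph{three-dimensional viscoelasticity admits nonlinearly stable triply periodic patterns}.

Several ingredients are classical. The eigenvalue count of Proposition \ref{p:count} is a form of the Kelvin--Tait--Chetaev theorem; see \cite{Sh} for operator pencils, and \cite[Section 5.5]{PSZ} for the necessity of $A\ge0$. Bloch analysis of periodic elastic states is standard \cite{GMT}. The potential of Theorem \ref{t:branch} is that of the Bloch wall model of \cite{STB}. Its elliptic-function solutions are known, and they reduce in a limit to the wave trains of Eckhaus \cite{E}. We treat them by the Bogomolny decomposition in elliptic coordinates that Woodford--Barashenkov \cite{WB} applied to a single wall. The nonlinear argument follows the scheme of linear decay and high-frequency damping of \cite{OZ2}. The new mechanism is in Section \ref{s:multi}. There a resonance between wave vectors gives an algebraic relation between strain components. A material that is stiff against violations of this relation forces each component of a perturbation to vanish on a family of parallel hyperplanes, and Wirtinger's inequality then gives stability.

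\subsection{Discussion and open problems}
We have not decided whether an \emph{isotropic} material can have a stable pattern with all $n$ periods. Our method needs a relation among the invariants seen by $W$. An isotropic $W$ sees only $n$ singular values, and there is no reason for these to be related when they depend on $n$ variables. Nonlinear stability for $n=2$ is also not proved here. Finally, our energies are constructed for the purpose, and we make no claim about the particular two-well energy of \cite{Y1}.

\section{Preliminaries: Bloch waves and the second variation}

\subsection{Setting}
A \emph{pattern} is a smooth equilibrium $y^*=F_0x+v^*$ of \eqref{eq} with $v^*$ nonconstant and periodic with respect to a full lattice $\Gamma$. Put $F^*=\nabla y^*$. The pattern is \emph{$r$-periodic} if the functions $h\cdot\nabla v^*$, $h\in\R^n$, span a space of dimension $r$. Linearizing \eqref{eq} gives
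\begin{equation}\label{lin}
\langle v_{tt},f\rangle+B(v_t,f)+Q(v,f)=0\quad\text{for all test functions } f,
\end{equation}
where $B$ and $Q$ are the Hermitian forms
\[
B(v)=\int\mathbb B(F^*)\nabla v:\nabla\bar v,\qquad
Q(v)=\int D^2\Psi(\nabla F^*)[\nabla^2v,\nabla^2\bar v]+D^2W(F^*)[\nabla v,\nabla\bar v].
\]
We assume throughout:
\begin{gather}
\text{$W,\Psi,\mathbb B$ are smooth near the range of the pattern, $D^2\Psi>0$, and $\mathbb B$ is symmetric;}\tag{H1}\\
B(v)\ge c\|\nabla v\|^2\quad\text{on }H^1(\R^n),\quad\text{for some }c>0.\tag{H2}
\end{gather}
Except in Proposition \ref{p:count} and Theorem \ref{t:dich}, we make the standard choice $\Psi(P)=\frac12|P|^2$.

\begin{remark}
(H2) holds if $\mathbb B>0$. It also holds for the frame-indifferent Navier--Stokes viscosity $\mathbb B(F)G=2\det F\,\mathrm{sym}(GF^{-1})F^{-T}$ whenever $y^*$ is an orientation-preserving diffeomorphism of $\R^n$, as it is in Section \ref{s:multi}. Indeed, if $v=V\circ y^*$, then $B(v)=2\|\mathrm{sym}\nabla V\|^2\ge\|\nabla V\|^2$.
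\end{remark}

Let $\Gamma^*$ be the dual lattice and $\mathcal Y=\{\xi:|\xi|\le|\xi+k|\text{ for all }k\in\Gamma^*\}$. For $\xi\in\mathcal Y$, let $H^s_\xi$ consist of those $v\in H^s_{\rm loc}$ for which $e^{-i\xi\cdot x}v$ is $\Gamma$-periodic. For such functions all integrals are taken over one cell. By Bloch decomposition and continuity in $\xi$, (H2) holds on each $H^1_\xi$. The Fourier modes of $v\in H^1_\xi$ have frequencies in $\xi+\Gamma^*$, and all of these except $\xi$ are uniformly bounded away from $0$. Thus
\begin{equation}\label{poinc}
|\xi|\|v\|\le\|\nabla v\|,\qquad \|e^{-i\xi\cdot x}v-\text{mean}\|\lesssim\|\nabla v\| .
\end{equation}
Constants in $\lesssim$ and $\approx$ never depend on $\xi$.

\subsection{Counting unstable eigenvalues}
Call $\lambda$ an \emph{eigenvalue at $\xi$} if \eqref{lin} has a solution $e^{\lambda t}v$ with $0\ne v\in H^2_\xi$, and call it unstable if $\Re\lambda>0$. The pattern is \emph{modulationally stable} if it has no unstable eigenvalue at any $\xi$. It is \emph{co-periodically unstable} if it has one at $\xi=0$, and \emph{sideband unstable} if it has unstable eigenvalues tending to $0$ as $\xi\to0$. We write $\sigma_-$ for the Morse index.

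\begin{proposition}\label{p:count}
At each $\xi$, the nonzero eigenvalues with $\Re\lambda\ge0$ are real and semisimple, and their number is $\sigma_-(Q|_{H^2_\xi})$.
\end{proposition}

\begin{proof}
An eigenfunction with $\|v\|=1$ satisfies $\lambda^2+\lambda B(v)+Q(v)=0$. If $\lambda\notin\R$, the imaginary part gives $2\Re\lambda+B(v)=0$. For $\Re\lambda\ge0$ this forces $\nabla v=0$ and hence $\lambda=0$, a contradiction.

For $\lambda\ge0$, the form $\lambda^2\|\cdot\|^2+\lambda B+Q$ defines a self-adjoint operator $T(\lambda)$ with compact resolvent. By the min-max principle its eigenvalues are continuous and strictly increasing in $\lambda$, and tend to $+\infty$. So each negative eigenvalue of $T(0)$ gives exactly one positive root, and there are no others. A Jordan chain would give $\langle T'(\lambda)v,v\rangle=0$, which is impossible for $\lambda>0$.
\end{proof}

\subsection{Strict stability and its persistence}
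Let $Z=\{b+h\cdot\nabla v^*:b\in\C^d,\ h\in\C^n\}$ be the space of symmetry modes. For $v\in H^2_\xi$ write $v=e^{i\xi\cdot x}(z+w)$ with $z\in Z$ and $w\perp Z$ in $L^2$, and set
\[
N_\xi(v)^2=|\xi|^2\|z\|^2+\|w\|_{H^2}^2 .
\]

\begin{definition}
A pattern is \emph{strictly stable} if $Q(v)\gtrsim|\xi|^2\|v\|^2$ on $H^2_\xi$ for all $\xi\in\mathcal Y$, and the null space of $Q$ at $\xi=0$ is $Z$.
\end{definition}

By Proposition \ref{p:count}, strict stability implies modulational stability. For periodic $f,f'$, put $q_\xi(f,f')=Q(e^{i\xi\cdot x}f,e^{i\xi\cdot x}f')$. This is a polynomial in $\xi$.

\begin{lemma}\label{l:N}
For any pattern and any $z,z'\in Z$, we have $q_0(z,\cdot)=0$ and $q_\xi(z,z')=O(|\xi|^2)$. The pattern is strictly stable if and only if $Q(v)\approx N_\xi(v)^2$.
\end{lemma}

\begin{proof}
Let $\mathcal G(y)=\Delta^2y-\dv DW(\nabla y)$, and let $K$ be its linearization at $y^*$. Translation invariance gives $Kz=0$. Suppose $y$ is an affine map plus a function $\tilde v$ that is periodic for some lattice. Translating $\tilde v$ or adding a constant does not change the mean energy, so
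\begin{equation}\label{noether}
\mathcal G(y)\cdot(b'+h'\cdot\nabla\tilde v)\ \text{ has mean zero for all } b',h'.
\end{equation}
Apply this to $y_s=F_0x+sx_lb+v^*(x+sx_lh)$, with $b,h$ real. Its gradient is $\Gamma$-periodic in the variable $x+sx_lh$. Since $\mathcal G(y_0)=0$, differentiating at $s=0$ gives $\langle K(x_lz),z'\rangle=0$ for $z=b+h\cdot\nabla v^*$ and all $z'\in Z$. As $\partial_{\xi_l}q_\xi(z,z')|_{\xi=0}=i\langle K(x_lz),z'\rangle$, the first assertion follows. It implies $|Q(v)|\lesssim N_\xi(v)^2$.

Clearly $Q\gtrsim N_\xi^2$ implies strict stability. Conversely, assume strict stability. For $\xi$ away from $0$, G\r{a}rding's inequality gives $Q\gtrsim N_\xi^2$. For small $\xi$, the spectral gap of $q_0$ on $Z^\perp$ and the nonnegativity of $q_\xi$ give
\[
\|w\|_{H^2}^2\lesssim q_\xi(w)\le2q_\xi(z+w)+2q_\xi(z)\lesssim Q(v)+|\xi|^2\|z\|^2\lesssim Q(v).\qedhere
\]
\end{proof}

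\begin{proposition}\label{p:pers}
Let $W^\eps(F)$ be smooth in $(\eps,F)$, and let $F_0x+v^0$ be a strictly stable $r$-periodic pattern for $W^0$. Then for small $\eps$, $W^\eps$ has a strictly stable $r$-periodic pattern $F_0x+v^\eps$, depending smoothly on $\eps$.
\end{proposition}

\begin{proof}
We solve for $v^\eps$ among $\Gamma$-periodic functions that are constant in every direction in which $v^0$ is constant. For large $s$, the map $K:H^{s+4}\cap Z^\perp\to H^s\cap Z^\perp$ is invertible. The Implicit Function Theorem gives $v^\eps\in v^0+Z^\perp$ with $\mathcal G^\eps(F_0x+v^\eps)\in Z$. By \eqref{noether}, this residual is orthogonal to the space $Z^\eps$ of symmetry modes of $v^\eps$. That space has the same dimension as $Z$ and is close to it, so the residual vanishes. Elliptic regularity gives smoothness.

Now decompose periodic functions as $z^\eps+w$, where $z^\eps=b+h\cdot\nabla v^\eps$ and $w\perp Z$. By Lemma \ref{l:N}, for every $\eps$ the $(z,w)$ block of $q^\eps_\xi$ vanishes at $\xi=0$, and the $(z,z)$ block vanishes to second order. The coefficients are smooth in $\eps$, so
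\[
|q^\eps_\xi(z^\eps+w)-q^0_\xi(z^0+w)|\lesssim|\eps|\big(|\xi|^2\|z^0\|^2+\|w\|_{H^2}^2\big).
\]
The lower bound for $q^0_\xi$ therefore persists.
\end{proof}

\section{Time-evolutionary stability}

Put $\|v\|_{X^s}=\|\nabla v\|_{H^{s+1}}+\|v_t\|_{H^s}$.

\subsection{Linearized decay}
The energy controls the translational modes only with a factor $|\xi|$, so these need a separate estimate.

\begin{lemma}\label{l:decay}
For a strictly stable pattern and $\xi\ne0$, solutions of \eqref{lin} in $H^2_\xi$ satisfy
\[
\|v(t)\|_{X^0}\le Ce^{-c|\xi|^2t}\|v(0)\|_{X^0},
\]
with $c,C>0$ independent of $\xi$.
\end{lemma}

\begin{proof}
Let $E=\|v_t\|^2+Q(v)$ and $H=E+\eps|\xi|^2(2\Re\langle v_t,v\rangle+B(v))$. Lemma \ref{l:N} gives $|\xi|^2\|v\|_{H^2}^2\lesssim Q(v)$. For small $\eps$ we therefore have $H\approx E$, and by \eqref{poinc}
\begin{equation}\label{H}
H'=-2B(v_t)+2\eps|\xi|^2(\|v_t\|^2-Q(v))\le-c|\xi|^2E .
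\end{equation}

Let $Z'=\{h\cdot\nabla v^*\}$ and $\mathcal V=\{v\in H^2_\xi:e^{-i\xi\cdot x}v\perp Z'\}$. For $v\in\mathcal V$ the component $z$ is constant, so $\|\nabla v\|_{H^1}^2\lesssim Q(v)$. Let $\mathcal T$ be the $Q$-orthogonal complement of $\mathcal V$, and $\Pi$ the $Q$-orthogonal projection onto $\mathcal T$. For $T\in\mathcal T$, let $z'$ be the $Z'$-component of $e^{-i\xi\cdot x}T$. Then $T-e^{i\xi\cdot x}z'\in\mathcal V$, and $z'$ has mean zero. By \eqref{poinc},
\[
|\xi|^2\|T\|_{H^2}^2\lesssim Q(T)\le q_\xi(z')\lesssim|\xi|^2\|z'\|^2\lesssim|\xi|^2B(T).
\]
Hence $\|T\|_{H^2}^2\approx B(T)\approx|\xi|^{-2}Q(T)$ on $\mathcal T$.

Define $\phi(t)\in\mathcal T$ by $B(\phi,T)=\langle v_t,T\rangle+B(v,T)$ for all $T\in\mathcal T$. Since $v-\Pi v\in\mathcal V$, testing with $T=\phi-\Pi v$ gives $B(\phi-\Pi v)\lesssim E$. It follows that $H+B(\phi)\approx\|v\|_{X^0}^2$. By \eqref{lin}, $B(\phi_t,T)=-Q(\Pi v,T)$, so
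\[
\tfrac{d}{dt}B(\phi)=-2\Re Q(\Pi v,\phi)\le-Q(\phi)+Q(\phi-\Pi v)\le-c|\xi|^2B(\phi)+C|\xi|^2E .
\]
Adding a small multiple of this inequality to \eqref{H} proves the lemma.
\end{proof}

\subsection{Nonlinear stability}
\begin{theorem}\label{t:nl}
Let $n\ge3$, let $s>n/2$ be an integer, and let $y^*$ be strictly stable. Suppose $v_0\in L^2(\R^n)$ and
\[
\delta=\|\langle x\rangle^n\nabla v_0\|_{H^{s+1}}+\|\langle x\rangle^nv_1\|_{H^s}
\]
is sufficiently small. Then \eqref{eq} has a global solution with data $(y^*+v_0,v_1)$, and
\[
\|\nabla y(t)-F^*\|_{H^{s+1}(\R^n)}+\|y_t(t)\|_{H^s(\R^n)}\le C\delta(1+t)^{-n/4}.
\]
\end{theorem}

\begin{proof}
Let $|f|_s$ be the sum, over all cells of $\Gamma$, of the $H^s$ norm of $f$ on that cell. It bounds the $H^s$ norm of each Bloch component of $f$, and $|\nabla v_0|_1+|v_1|_0\lesssim\delta$. Consider \eqref{lin} with a source $\dv R$ on the right. We square the estimate of Lemma \ref{l:decay}, integrate over $\xi\in\mathcal Y$, and use Duhamel's formula. This gives
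\begin{equation}\label{low}
\|v(t)\|_{X^0}\lesssim\delta(1+t)^{-n/4}+\int_0^t(1+t-t')^{-n/4}|R(t')|_1\,dt'.
\end{equation}
Next let $u=v_t$. Differentiate the equation up to $s$ times, and test with the corresponding derivatives of $u$ and of $-\Delta v$. By (H2),
\begin{align*}
\tfrac12\tfrac d{dt}\big(\|u\|_{H^s}^2+\|\Delta v\|_{H^s}^2\big)+c\|\nabla u\|_{H^s}^2
&\lesssim\big(\|u\|_{H^s}+\|\nabla v\|_{H^s}+\|R\|_{H^s}\big)\|\nabla u\|_{H^s},\\
-\tfrac d{dt}\langle u,\Delta v\rangle_{H^s}+\|\nabla\Delta v\|_{H^s}^2-\|\nabla u\|_{H^s}^2
&\lesssim\big(\|\nabla u\|_{H^s}+\|\nabla v\|_{H^s}+\|R\|_{H^s}\big)\|\nabla\Delta v\|_{H^s}.
\end{align*}
Set $E_s=\|u\|_{H^s}^2+\|\Delta v\|_{H^s}^2-\eps\langle u,\Delta v\rangle_{H^s}$ with $\eps$ small. Young's inequality and interpolation give
\begin{equation}\label{high}
E_s'+c\big(E_s+\|\nabla u\|_{H^s}^2\big)\lesssim\|v\|_{X^0}^2+\|R\|_{H^s}^2 .
\end{equation}
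Together with the basic energy estimate, these bounds also give solvability of the linear problem, by Friedrichs approximation. Define
\[
[v]=\sup_{t\ge0}(1+t)^{n/4}\big(\|v(t)\|_{X^s}+\|\nabla v_t\|_{L^2(t,t+1;H^s)}\big),\qquad
\{R\}=\sup_{t\ge0}(1+t)^{n/2}\big\||R|_s\big\|_{L^2(t,t+1)}.
\]
Since $n/2>1$, \eqref{low} and \eqref{high} imply $[v]\lesssim\delta+\{R\}$.

The perturbation $v=y-y^*$ solves the linear problem with
\[
R(v)=DW(F^*+\nabla v)-DW(F^*)-D^2W(F^*)\nabla v+\big(\mathbb B(F^*+\nabla v)-\mathbb B(F^*)\big)\nabla v_t .
\]
On each cell $H^s$ is an algebra. Summing over cells by Cauchy--Schwarz gives, for small $[v]$ and $[\tilde v]$,
\[
\{R(v)-R(\tilde v)\}\lesssim([v]+[\tilde v])\,[v-\tilde v].
\]
The contraction mapping principle now applies in a ball $[v]\le C\delta$.
\end{proof}

\section{Planar waves and the modulational dichotomy}

Here $n=1$ and $\tau^*=y^*_x$ has period $L$. We have $Q(v)=\langle Av_x,v_x\rangle$, with $A$ as in \eqref{A}. Write $A_\xi$ for $A$ acting on $H^2_\xi$.

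\subsection{Waves with a turning point}
\begin{theorem}\label{t:dich}
Let $\tau^*$ be a nonconstant periodic equilibrium of \eqref{planar}, with $d\ge1$.
\begin{enumerate}
\item[(i)] There are exactly $\sigma_-(A_\xi)$ unstable eigenvalues at each $\xi\ne0$. The wave is modulationally stable if and only if $A\ge0$ on $L^2(\R)$.
\item[(ii)] If $\tau^*_x$ vanishes at some point, there is an unstable eigenvalue at every $\xi\ne0$, and the wave is co-periodically or sideband unstable. This applies to all scalar waves and all decoupled waves.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\xi\ne0$, the map $\partial_x:H^2_\xi\to H^1_\xi$ is bijective. So (i) follows from Proposition \ref{p:count} and Bloch decomposition.

For (ii), let $z=\tau^*_x$ and $z(x_0)=0$. Since $Az=0$ and $z\not\equiv0$, we have $z_x(x_0)\ne0$. Define $f=e^{i\xi jL}z$ on $[x_0+jL,x_0+(j+1)L]$, $j\in\mathbb Z$. Then $f\in H^1_\xi$ and $\langle Af,f\rangle=0$. If $A_\xi\ge0$, then $Af=0$, so $f$ is $C^1$ at $x_0$, which forces $e^{i\xi L}=1$. Thus $\sigma_-(A_\xi)\ge1$ for all $\xi\ne0$.

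An unstable eigenvalue satisfies $\lambda^2\le-\min_{v\in H^2_\xi}Q(v)/\|v\|^2$, and the right side is continuous in $\xi$. If the wave is co-periodically stable, the right side vanishes at $\xi=0$, so $\lambda\to0$ as $\xi\to0$.
\end{proof}

\subsection{Bifurcation to a stable branch}
Let $d=2$ and $0<\gamma<\frac12$. For $\gamma<\kappa^2\le1-\gamma$, put
\begin{equation}\label{branch}
W(\tau)=\tfrac14(1-|\tau|^2)^2+\tfrac\gamma2\tau_2^2,\qquad
\tau^*=(a_+\,\mathrm{sn}\,\kappa x,\ a_-\,\mathrm{cn}\,\kappa x),\qquad a_\pm=\sqrt{1\pm\gamma-\kappa^2},
\end{equation}
where the elliptic functions have squared modulus $\gamma/\kappa^2$. The differential equations for $\mathrm{sn}$ and $\mathrm{cn}$ show that $\tau^*_{xx}=DW(\tau^*)$. Note that $\gamma<(1+\gamma)/3<1-\gamma$.

\begin{theorem}\label{t:branch}
The branch \eqref{branch} issues from a decoupled wave at $\kappa^2=1-\gamma$.
\begin{enumerate}
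\item[(i)] For any viscosity $b>0$, the wave is modulationally stable if and only if $\kappa^2\le(1+\gamma)/3$.
\item[(ii)] Let $\kappa^2<(1+\gamma)/3$ and let $b$ be a positive constant. If $\delta=\|\tau(0)-\tau^*\|_{H^1(\R)}+\|u(0)\|_{L^2(\R)}$ is small, then the solution of \eqref{planar} is global, and for all $t\ge0$
\[
\sup_{x_0\in\R}\ \inf_{h\in\R}\|\tau(t)-\tau^*(\cdot+h)\|_{H^1(x_0,x_0+1)}+\|u(t)\|_{L^2(\R)}\le C\delta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
At $\kappa^2=1-\gamma$ we have $a_-=0$, and the wave is unstable by Theorem \ref{t:dich}. Assume from now on that $a_->0$. Use elliptic coordinates $\tau=\sqrt{2\gamma}\,(\cosh\rho\sin\psi,\ \sinh\rho\cos\psi)$, and put
\[
\ell=2\gamma\cosh^2\rho,\qquad\mu=2\gamma\sin^2\psi,\qquad J=\ell-\mu,\qquad\omega=(\kappa^2-\gamma\sin^2\psi)^{1/2}.
\]
The wave is given by $\rho\equiv\rho^*$, where $\ell(\rho^*)=a_+^2$, and $\psi^*_x=\omega(\psi^*)$. We have
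\[
|\tau_x|^2=J(\rho_x^2+\psi_x^2),\qquad|\tau|^2=\ell+\mu-2\gamma,\qquad 2\gamma\tau_1^2=\ell\mu .
\]
Up to additive constants, therefore,
\[
W=\tfrac14(\ell^2+\ell\mu+\mu^2)-\tfrac12(1+\gamma)(\ell+\mu)=\frac{V(\ell)-V(\mu)}J,\qquad V(t)=\tfrac14(t-a_+^2)^2(t-2\kappa^2).
\]
Since $-2V(\mu)=(a_+^2-\mu)^2\omega^2$, completing the square gives
\begin{equation}\label{bog}
\tfrac12|\tau_x|^2+W+\text{const}=\frac J2\rho_x^2+\frac{V(\ell)}J+\frac{\big(J(\psi_x-\omega)+(\ell-a_+^2)\omega\big)^2}{2J}+(a_+^2-\mu)\omega\,\psi_x .
\end{equation}
The last term is an exact derivative. The other three vanish to second order at the wave.

(i) Let $f$ be the variation of $\tau$ with $\delta\rho=r$ and $\delta\psi=\psi^*_x\chi$. By \eqref{bog},
\[
\langle Af,f\rangle=\int_\R Jr_x^2+\frac{2a_+^2a_-^2(1+\gamma-3\kappa^2)}{J}\,r^2+\frac{\omega^2}J\big(J\chi_x+2a_+a_-r\big)^2,
\]
where $J$ and $\omega$ are evaluated on the wave. This is nonnegative if $3\kappa^2\le1+\gamma$. Otherwise, fix a nonzero $r_0\in C^\infty_c(0,1)$ and a large multiple $M$ of the period, and take $r=r_0(x/M)-r_0(x/M-1)$. Then $\int r/J=0$, so a compactly supported $\chi$ annihilates the last term. The first two terms total at most $C/M-cM<0$. Theorem \ref{t:dich}(i) finishes the proof of (i).

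(ii) With $f=\tau-\tau^*$, the equations are
\[
f_t=u_x,\qquad u_t=bu_{xx}-f_{xxx}+\big(DW(\tau^*+f)-DW(\tau^*)\big)_x .
\]
The constant-coefficient part generates a $C_0$ semigroup on $H^1\times L^2$. The last term is locally Lipschitz from $H^1$ to $L^2$, and is $O(\|f\|_{H^1})$ while $f$ is bounded. So the solution continues as long as $\|f\|_{L^\infty}$ stays bounded. The relative energy
\[
\mathcal E=\int_\R\tfrac12|u|^2+\tfrac12|f_x|^2+W(\tau^*+f)-W(\tau^*)-DW(\tau^*)\cdot f
\]
is nonincreasing and initially $O(\delta^2)$.

While $\|\rho-\rho^*\|_{L^\infty}$ is small, continuity in $t$ gives $\psi-\psi^*\in H^1$. Integrate the difference of \eqref{bog} for $\tau$ and for $\tau^*$, first for compactly supported $f$ and then by density. The exact derivative drops out. As $V''(a_+^2)>0$, we obtain
\[
\mathcal E\approx\|u\|^2+\|\rho-\rho^*\|_{H^1}^2+\|\psi_x-\omega(\psi)\|^2 .
\]
Hence $\|\rho-\rho^*\|_{L^\infty}\le C\delta$ for all time, and the solution is global. Finally, choose $h$ with $\psi^*(x_0+h)=\psi(x_0,t)$ and apply Gronwall's inequality on $(x_0,x_0+1)$.
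\end{proof}

\begin{remark}
For $d\ge3$, add $\frac12\sum_{j\ge3}(\tau_j-1)^2$ to $W$ and take $\tau^*_j=1$ for $j\ge 3$. The proof is unchanged. There is no conflict with \cite[Corollary 5.2]{PSZ}, because transversality fails at $\kappa^2=1-\gamma$, where $(0,\mathrm{cn}\,\kappa x)\in\ker A$.
\end{remark}

\section{Stable multiply periodic patterns}\label{s:multi}

\subsection{A Wirtinger inequality for resonant phases}
Let $N\ge3$, and let $k_1,\dots,k_N\in\Gamma^*$ be unit vectors with $k_l\cdot k_m=-1/(N-1)$ for $l\ne m$. They are pairwise nonparallel, and their only linear relation is $\sum k_m=0$. Put
\[
\theta_m=k_m\cdot x+\frac\pi{2N},\qquad\text{so that}\qquad\sum_m\theta_m=\frac\pi2 .
\]
Define a polynomial $p$ by
\[
p(\cos t_1,\dots,\cos t_N)=\prod_{\epsilon_2,\dots,\epsilon_N=\pm1}\cos(t_1+\epsilon_2t_2+\dots+\epsilon_Nt_N).
\]
This is possible because the right side is a trigonometric polynomial that is even in each $t_m$. At $t=\theta(x)$, the factor with all $\epsilon_m=1$ vanishes. The product $\pi_0(x)$ of the other factors is nonzero almost everywhere. Write $p_m(x)=\partial_mp(\cos\theta_1,\dots,\cos\theta_N)$. Differentiating in $t_m$, we find
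\begin{equation}\label{pm}
p(\cos\theta_1,\dots,\cos\theta_N)=0,\qquad p_m\sin\theta_m=\pi_0\quad(1\le m\le N).
\end{equation}

Let $g_1,\dots,g_N$ be positive definite real quadratic forms on $\R^n$ with $g_m(k_m)=1$. We extend $g_m(\cdot,\cdot)$ bilinearly to $\C^n$, write $g_m(\beta)=g_m(\beta,\bar\beta)$, and set
\[
D_m(f)=\int g_m(\nabla f)-|f|^2 .
\]
For $a=(a_1,\dots,a_N)\in H^1_\xi$ write
\begin{equation}\label{dec}
a_m=e^{i\xi\cdot x}(\alpha_m\sin\theta_m+r_m),\qquad\alpha\in\C^N,\quad\sum\alpha_m=0,
\end{equation}
where $r$ is $L^2$-orthogonal to all fields $(\alpha'_m\sin\theta_m)_m$ with $\sum\alpha'_m=0$. Put $M_\xi(a)^2=|\xi|^2|\alpha|^2+\|r\|_{H^1}^2$.

\begin{lemma}\label{l:key}
There are $\Lambda_0,c>0$ such that, for all $\xi\in\mathcal Y$ and $a\in H^1_\xi$,
\[
\sum_mD_m(a_m)+\Lambda_0\Big\|\sum_mp_ma_m\Big\|^2\ge c\,M_\xi(a)^2 .
\]
\end{lemma}

\begin{proof}
Put $\beta_m=\alpha_m\xi\in\C^n$. Since $\sin\theta_m$ solves the Euler--Lagrange equation of $D_m$, expansion gives $D_m(a_m)=\mathcal D_m(\xi,\beta_m,r_m)$, where
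\[
\mathcal D_m(\xi,\beta,f)=D_m(e^{i\xi\cdot x}f)+g_m(\beta)\|\sin\theta_m\|^2
+2\Re\int\big(g_m(\beta,\xi)\sin\theta_m-2ig_m(\beta,k_m)\cos\theta_m\big)\bar f .
\]
Suppose $f=\rho\sin\theta_m$, with $\rho$ smooth, periodic, and supported in $\{\sin\theta_m\ne0\}$. Integration by parts gives equality in
\begin{equation}\label{ground}
\mathcal D_m(\xi,\beta,f)\ge\int\sin^2\theta_m\;g_m(\nabla\rho+i\xi\rho+i\beta).
\end{equation}
By density and Fatou's lemma, \eqref{ground} holds for every periodic $f\in H^1$ with zero trace on $\{\sin\theta_m=0\}$, where $\rho=f/\sin\theta_m$.

If the lemma fails, there are $\xi^j$ and $a^j$ with $M_{\xi^j}(a^j)=1$ and
\begin{equation}\label{contra}
\sum_m\mathcal D_m(\xi^j,\beta^j_m,r^j_m)+j\Big\|\sum_mp_mr^j_m\Big\|^2\le\frac1j .
\end{equation}
Here we used $\sum p_m\alpha^j_m\sin\theta_m=0$, which follows from \eqref{pm}. Along a subsequence, $\xi^j\to\xi$, $\beta^j_m\to\beta_m$, and $r^j\to r$ weakly in $H^1$ and strongly in $L^2$. Note that $\sum\beta_m=0$. The terms $\mathcal D_m$ are bounded, so $\sum p_mr_m=0$. By \eqref{pm}, the functions $\rho_m=r_m/\sin\theta_m$ satisfy $\sum\rho_m=0$ almost everywhere. Equivalently,
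\[
\sum_mr_m\prod_{l\ne m}\sin\theta_l=0 .
\]
Take the trace of this identity on $\{\sin\theta_m=0\}$. Since the $k_l$ are pairwise nonparallel, we find that $r_m$ has zero trace there. Thus \eqref{ground} applies to $r_m$. With \eqref{contra} and weak lower semicontinuity, it gives
\[
\nabla\rho_m+i\xi\rho_m+i\beta_m=0\quad\text{on }\{\sin\theta_m\ne0\}.
\]

If $\xi=0$, put $\phi_m=\rho_m+i\beta_m\cdot x$. If $\xi\ne0$, then $\alpha^j$ converges to some $\alpha$, and we put $\phi_m=e^{i\xi\cdot x}(\rho_m+\alpha_m)$. In both cases $\sum\phi_m=0$, and $\phi_m$ is constant on each slab between consecutive hyperplanes of $\{\sin\theta_m=0\}$. Near a generic point of such a hyperplane all the other $\phi_l$ are constant, so $\phi_m$ does not jump. Hence each $\phi_m$ is constant on $\R^n$.

If $\xi=0$, periodicity of $\rho_m$ gives $\beta_m=0$, and $r_m=\phi_m\sin\theta_m$. If $\xi\ne0$, a constant in $H^1_\xi$ is zero, so $r_m=-\alpha_m\sin\theta_m$. In either case the orthogonality in \eqref{dec} gives $r=0$, and all $\beta_m$ vanish. Now \eqref{contra} forces $\nabla r^j\to0$ in $L^2$. This contradicts $M_{\xi^j}(a^j)=1$.
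\end{proof}

\subsection{Frame-indifferent materials}
Let $d=n\ge2$ and $N=n+1$, and let $\Gamma^*$ be generated by the $k_m$. Put $E_m=k_m\otimes k_m$. On $\C^{n\times n}$ consider the Hermitian form
\[
|G|_*^2=\frac{n^2|G^s|^2-|\tr G|^2+(n^2-2)|G^a|^2}{n^2-1},
\]
where $G^s$ and $G^a$ are the symmetric and antisymmetric parts of $G$. It is positive definite, since $|\tr G|^2\le n|G^s|^2$. It has two further properties.
\begin{itemize}
\item The $E_m$ are orthonormal for $|\cdot|_*$, because $k_l\cdot k_m=-1/n$ for $l\ne m$.
\item If $G=b\otimes\zeta$ with $b\in\C^n$ and $\zeta\in\R^n$, then $|\tr G|^2=|G^s|^2-|G^a|^2$, so $|G|_*=|G|$.
\end{itemize}
Write the corresponding orthogonal decomposition as $G=\sum a_m(G)E_m+G^\perp$. For $\det F>0$ let $U=(F^TF)^{1/2}$, and define
\begin{equation}\label{Wfull}
W(F)=-\tfrac12|F|^2+\Lambda\Big(\tr U+\tfrac12\big|(U-2I)^\perp\big|_*^2+\tfrac12\,p\big(a(U-2I)\big)^2\Big).
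\end{equation}
This energy is frame-indifferent: $W(RF)=W(F)$ for $R\in SO(n)$.

\begin{theorem}\label{t:full}
For every $n\ge2$ and all sufficiently large $\Lambda$, the map
\[
y^*(x)=2x+\sum_{m=1}^{n+1}k_m\sin\theta_m
\]
is a diffeomorphism of $\R^n$ and a strictly stable $n$-periodic pattern for \eqref{Wfull}. For $n\ge3$ it is nonlinearly asymptotically stable in the sense of Theorem \ref{t:nl}.
\end{theorem}

\begin{proof}
We have $F^*=2I+\sum\cos\theta_mE_m$. Since $\sum E_m=\frac{n+1}nI$, the matrix $F^*$ is symmetric and $F^*\ge\frac12I$. So $y^*$ is the gradient of a uniformly convex function, and hence a diffeomorphism.

Write $W=-\frac12|F|^2+\Lambda\tr F+\Lambda P(F)$. For the polar decomposition $F=RU$,
\[
\tr U-\tr F=\tfrac12\tr\big((I-R)^T(I-R)U\big).
\]
Thus $P\ge0$, and $P(F^*)=0$ by \eqref{pm}. It follows that $DW(F^*)=\Lambda I-F^*$. The equilibrium equation becomes $\Delta^2y^*+\Delta y^*=0$, which holds because $|k_m|=1$.

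Write a real variation as $G=\Omega F^*+S$, where the antisymmetric matrix $\Omega$ and the symmetric matrix $S$ are the variations of $R$ and $U$. Then
\[
D^2P(F^*)[G,G]=\tr(\Omega^T\Omega F^*)+|S^\perp|_*^2+\Big|\sum p_ma_m(S)\Big|^2
\ge c_0\Big(|G^\perp|_*^2+\Big|\sum p_ma_m(G)\Big|^2\Big),
\]
because $|G-S|\lesssim|\Omega|$. The resulting inequality extends to complex $G$.

Now let $G=\nabla v$ with $v\in H^2_\xi$, and put $a_m=a_m(G)$. Each Fourier coefficient of $G$ has the form $b\otimes\zeta$. By Parseval's identity, with $g_m(\zeta)=|\zeta|^2$,
\[
\|\nabla G\|^2-\|G\|^2=\sum_mD_m(a_m)+\int|\nabla G^\perp|_*^2-|G^\perp|_*^2 .
\]
For $c_0\Lambda\ge\max(\Lambda_0,2)$, Lemma \ref{l:key} therefore gives
\begin{equation}\label{Qfull}
Q(v)\gtrsim M_\xi(a)^2+\|G^\perp\|^2 .
\end{equation}

If $\xi=0$ and $Q(v)=0$, then $G=\sum\alpha_m\sin\theta_mE_m$ with $\sum\alpha_m=0$. Choosing $h$ with $h\cdot k_m=-\alpha_m$ for all $m$, we get $G=h\cdot\nabla F^*$, so $v\in Z$. For general $\xi$, \eqref{Qfull} bounds $|\xi|^2\|G\|^2$. By \eqref{poinc}, this controls the contribution to $|\xi|^2\|v\|^2$ of all frequencies other than $\xi$. At frequency $\xi$ we have $|\xi||\hat v(\xi)|=|\hat G(\xi)|\lesssim\|r\|+\|G^\perp\|$, since $\sin\theta_m$ has mean zero. Hence $Q(v)\gtrsim|\xi|^2\|v\|^2$.
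\end{proof}

\begin{remark}
Only the values of $W$ near the range of $F^*$ matter. Here and below, we may add a constant to $W$ and modify it away from that range, keeping its invariances, so that it is nonnegative, coercive, and tends to $+\infty$ as $\det F\to0$.
\end{remark}

\subsection{Isotropic materials}
\begin{theorem}\label{t:iso}
For every $d=n\ge3$ there is a smooth $W$, with $W(RFR')=W(F)$ for all $R,R'\in SO(n)$, that has a strictly stable $(n-1)$-periodic pattern. The pattern is a diffeomorphism of $\R^n$, and is nonlinearly asymptotically stable in the sense of Theorem \ref{t:nl}.
\end{theorem}

\begin{proof}
Take $N=n$, $\vartheta=\sqrt{(n-1)/n}$, and $k_m=\vartheta^{-1}\big(e_m-\frac1n(1,\dots,1)\big)$, so that $k_m\cdot e_m=\vartheta$. Let $\Gamma^*$ be generated by the $k_m$ and $(1,\dots,1)$. For $\nu>0$ put
\[
w(a)=-\frac{1+\nu}{2\vartheta^2}|a|^2+\frac{\Lambda_0}{2\vartheta^2}\,p(a)^2,\qquad
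W^0(G)=\frac\nu2|G|^2+w(G_{11},\dots,G_{nn}).
\]
Here $\Lambda_0$ is the constant of Lemma \ref{l:key} for the forms $g_m$ defined below. The field $v^0_m=\vartheta^{-1}\sin\theta_m$ satisfies $\partial_mv^0_m=\cos\theta_m$. By \eqref{pm}, it is an $(n-1)$-periodic equilibrium for $W^0$. We first show that it is strictly stable for small $\nu$.

Fix $m$ and write $\zeta=tk_m+\zeta'$ with $\zeta'\perp k_m$. Then $\zeta_m=\vartheta(t+\eta)$, where $\eta=\vartheta^{-1}e_m\cdot\zeta'$ satisfies $\eta^2\le|\zeta'|^2/(n-1)\le\frac12|\zeta'|^2$. Define $g_m(\zeta)=(t-\eta)^2+\frac12|\zeta'|^2$. This form is positive definite, $g_m(k_m)=1$, and
\[
\vartheta^{-2}\zeta_m^2g_m(\zeta)=(t^2-\eta^2)^2+\tfrac12(t+\eta)^2|\zeta'|^2\le t^4+t^2|\zeta'|^2+\tfrac34|\zeta'|^4\le|\zeta|^4 .
\]
With $a_m=\partial_mv_m$, it follows that $\|\nabla^2v_m\|^2-\vartheta^{-2}\|a_m\|^2\ge\vartheta^{-2}D_m(a_m)$. By Lemma \ref{l:key},
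\begin{equation}\label{Qiso}
Q(v)\ge cM_\xi(a)^2+\nu S(v),\qquad S(v)=\sum_m\|\nabla v_m\|^2-\vartheta^{-2}\|\partial_mv_m\|^2,
\end{equation}
with $c$ independent of $\nu$.

Take $\alpha,r$ as in \eqref{dec}. Put $z_m=-\vartheta^{-1}\alpha_m\cos\theta_m$ and $V=v-e^{i\xi\cdot x}z$. Then $z\in Z$ and $\partial_mV_m=e^{i\xi\cdot x}(r_m-i\xi_mz_m)$. Hence $S(V)\ge\|\nabla V\|^2-CM_\xi(a)^2$. The symbol $|\zeta|^2-\vartheta^{-2}\zeta_m^2$ is a quadratic form that vanishes at $\pm k_m$, and $|\xi\pm k_m|\ge\frac12$ on $\mathcal Y$. Therefore
\[
|S(e^{i\xi\cdot x}z)|\lesssim|\xi|^2|\alpha|^2,\qquad|S(e^{i\xi\cdot x}z,V)|\lesssim|\xi||\alpha|\,\|\nabla V\| .
\]
Together these give $S(v)\ge\frac12\|\nabla V\|^2-CM_\xi(a)^2$. Fixing $\nu$ small, we obtain from \eqref{Qiso} and \eqref{poinc}
\[
Q(v)\gtrsim|\xi|^2|\alpha|^2+\|\nabla V\|^2\gtrsim|\xi|^2\|v\|^2 .
\]
If $\xi=0$ and $Q(v)=0$, then $V$ is constant and $v\in Z$. So $v^0$ is strictly stable.

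It remains to realize $W^0$ as a limit of isotropic energies. Let $F_0=\operatorname{diag}(1,2,\dots,n)$, and let $\lambda(F)$ be the vector of singular values of $F$ in increasing order. This map is smooth near $SO(n)F_0SO(n)$, and $\lambda_m(F_0+G)=m+G_{mm}+O(|G|^2)$. Near that set define the isotropic energy
\[
W_\eps(F)=\frac\nu2|F|^2+\eps^2w\Big(\frac{\lambda(F)-\lambda(F_0)}\eps\Big).
\]
After subtracting an affine function of $G$, the function $\eps^{-2}W_\eps(F_0+\eps G)$ is smooth in $(\eps,G)$ and equals $W^0(G)$ at $\eps=0$. The affine function does not affect the equations. Proposition \ref{p:pers} thus gives a strictly stable $(n-1)$-periodic pattern $F_0x+\eps v^\eps$ for $W_\eps$. For small $\eps>0$ it is a diffeomorphism.
\end{proof}

\begin{remark}\label{r:2d}
For $n=2$ an isotropic example reduces to the Ginzburg--Landau calculation of \cite{E}. Let $\Phi(F)=(F_{11}-F_{22})+i(F_{12}+F_{21})$. Then $|\Phi|^2=|F|^2-2\det F$ is isotropic, and $\|\nabla^2v\|=\|\nabla\Phi(\nabla v)\|$ for real, compactly supported $v$. Take $W=\frac14(|\Phi|^2-1-r^2)^2$ with $r>0$. The map $y^*=2rx+r(\sin x_1,-\cos x_1)$ has $\Phi=re^{ix_1}$ and is an equilibrium. Writing $\Phi(\nabla v)=e^{ix_1}(f+ig)$, we find
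\[
Q(v)=\int_{\R^2}|\nabla f|^2+(2r^2-4)f^2+|\nabla g+2fe_1|^2 .
\]
So this wave is modulationally stable against all two-dimensional perturbations when $r^2\ge2$.
\end{remark}

\end{document}
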